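# A short proof of exponential stabilization of the KdV equation at critical lengths, with a stationary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron, Rivas and Xiang proved that the Korteweg–de Vries equation on $(0,L)$, controlled through $y_x(t,L)$, is locally exponentially stabilizable by a time-periodic feedback when $L$ is a critical length that is not a multiple of $2\pi$. We give a short proof. The only results on KdV that we quote are Rosier's results on the linear equation. No nonlinear or second-order controllability is used. The feedback has a one-line formula and does not depend on time.

## 1. Introduction

Consider the control system

$$y_t+y_x+y_{xxx}+yy_x=0,\qquad y(t,0)=y(t,L)=0,\qquad y_x(t,L)=u. \tag{1}$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of the real space $L^2=L^2(0,L)$, and $\int$ for $\int_0^L dx$. Let $M$ be the span of the real and imaginary parts of all solutions of

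$$\varphi'+\varphi'''=i\omega\varphi,\qquad \varphi(0)=\varphi(L)=\varphi'(0)=\varphi'(L)=0,\qquad \omega\in\mathbb R.$$

Let $H=M^\perp$, and let $P_M,P_H$ be the orthogonal projections. Rosier [9] showed that $M$ is the uncontrollable part of the linearized system. It is finite dimensional, and it is nonzero exactly when $L$ belongs to

$$\mathcal N=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3}\ :\ k,l\in\mathbb N^*\Big\}.$$

Throughout we assume

$$L\in\mathcal N,\qquad L\notin2\pi\mathbb N. \tag{2}$$

A critical length has a representation with $k=l$ exactly when it is a multiple of $2\pi$. So (2) is the hypothesis $L\in\mathcal N_2\cup\mathcal N_3$ of [6].

### Known results

Under (2), Cerpa [2] and Cerpa–Crépeau [3] proved local controllability in large time, using the power series method of Coron–Crépeau [4]. With $u=0$, algebraic decay is known for many of these lengths [8, 10]. For the excluded lengths $L\in2\pi\mathbb N^*$, the recent preprint [11] gives an obstruction to null controllability in any time.

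The best known stabilization result under (2) is due to Coron, Rivas and Xiang [6, Theorem 1]. It states that some time-periodic feedback $u(t,y)$ satisfies conclusions (i) and (ii) below. To my knowledge, theirs is the only proof so far.

### The result

**Theorem.** *Assume (2). Then $\sigma:=L\cos(L/2)-2\sin(L/2)$ is nonzero. Fix $\kappa$ with $\kappa\sigma>0$ and $|\kappa|$ small enough, and then fix $\varepsilon>0$ small enough. Define*

$$u(y)=\varepsilon\Big(\sin(L/2)\,\|m\|^{1/2}-2\kappa\,\frac{m''(L)}{\|m\|^{1/2}}\Big),\qquad m=P_My, \tag{3}$$

*with $u(y)=0$ if $m=0$. Then $u$ is $\frac12$-Hölder on $L^2$, and there are $C,\lambda,r>0$ such that the following holds for all $s\in\mathbb R$ and $\|y_0\|<r$.*

*(i) System (1) with $u=u(y(t))$ and $y(s)=y_0$ has a solution in $C([s,\infty);L^2)\cap L^2_{\rm loc}([s,\infty);H^1)$.*

*(ii) Every maximal solution is defined on $[s,\infty)$ and satisfies, for $t\ge s$,*

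$$\|P_Hy(t)\|+\|P_My(t)\|^{1/2}\le Ce^{-\lambda(t-s)}\big(\|P_Hy_0\|+\|P_My_0\|^{1/2}\big). \tag{4}$$

The law (3) is a Carathéodory feedback in the sense of [6], and it is periodic in time with any period. The theorem therefore contains [6, Theorem 1].

### What is new

The statement is stronger than in [6], since the feedback is explicit, continuous and stationary. The proof is simpler in each of its three parts.

1. **Construction.** The proof in [6] starts from the second-order controllability results of [2, 3] and upgrades them to $H^1$ controls. It then schedules $2\dim M$ controls on disjoint time intervals, treating $\mathcal N_2$ and $\mathcal N_3$ separately. Here this is replaced by one integration-by-parts identity and the fact that $\tan(L/2)\ne L/2$.
2. **Decay.** The two-case analysis of [6], with its five auxiliary Cauchy problems, is replaced by one comparison with a solution of the linear equation.
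3. **Existence.** The time-delay approximation scheme of [6] is replaced by Schauder's theorem applied to the scalar control.

The idea is as follows. The feedback keeps $P_Hy$ close to an explicit profile $\varepsilon\Phi(P_My)$. This profile is the sum of a stationary linear wave and a linear wave that rotates with $P_My$. Their product in the nonlinear term resonates with $P_My$ and damps it.

Several ideas are borrowed. The size $\varepsilon\|P_My\|^{1/2}$ of the control, and the use of a small contraction over a fixed time step, come from [5, 6]. Acting on critical modes through stable ones is the idea of center manifold stabilization [1]. Identity (11) is a polarized form of Kato's smoothing identity [7].

## 2. Standard facts

Let $X_\tau=C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$, with the sum of the two norms. As in [6], a solution of

$$y_t+y_x+y_{xxx}=f,\qquad y(t,0)=y(t,L)=0,\qquad y_x(t,L)=v(t),\qquad y(0)=y_0 \tag{5}$$

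is a function $y\in X_\tau$ such that

$$\langle y(t),\phi(t)\rangle-\langle y_0,\phi(0)\rangle=\int_0^t\Big(\langle y,\phi_t+\phi_x+\phi_{xxx}\rangle+\langle f,\phi\rangle+v\,\phi_x(\cdot,L)\Big)dt' \tag{6}$$

for all $t\le\tau$ and all $\phi\in C^3$ with $\phi(\cdot,0)=\phi(\cdot,L)=\phi_x(\cdot,0)=0$. A solution of (1) is a solution of (5) with $f=-yy_x$. On a noncompact time interval, this is required on each compact subinterval.

Let $S(t)$ be the semigroup of (5) with $f=0$ and $v=0$. We quote two linear results of Rosier [9, §§3–4]. Both are also quoted in [6].

**(R1)** For $0<\tau\le T$, $y_0\in L^2$, $v\in L^2(0,\tau)$ and $f\in L^1(0,\tau;L^2)$, problem (5) has a unique solution, and
$$\|y\|_{X_\tau}\le C(L,T)\big(\|y_0\|+\|v\|_{L^2(0,\tau)}+\|f\|_{L^1(0,\tau;L^2)}\big).$$

**(R2)** If $y(t)=S(t)y_0$, then $\|y(t)\|^2=\|y_0\|^2-\int_0^ty_x(t',0)^2dt'$. If moreover $y_0\in H$, then $\|y_0\|^2\le C(L)\int_0^1y_x(t,0)^2dt$.

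**The spaces $M$ and $H$.** Elements of $M$ are analytic, and they vanish together with their first derivative at $0$ and $L$. The operator $A=-\partial_x-\partial_x^3$ maps $M$ into $M$ and is skew-symmetric there. Hence $S(t)|_M=e^{tA}$ is a group of isometries, defined for all $t\in\mathbb R$. Since $\dim M<\infty$, each $x$-derivative of $S(t)p$, for $p\in M$, is bounded by a multiple of $\|p\|$ uniformly in $t$.

The map $A:M\to M$ is invertible. Indeed, $Ap=0$ and $p(0)=p'(0)=0$ give $p=c(1-\cos x)$, and then $p(L)=0$ and (2) give $c=0$.

Taking $\phi=S(t)p$ with $p\in M$ in (6) shows that $S(t)H\subset H$. By (R2), $S(1)$ has norm less than $1$ on $H$. So for all large $T$,

$$\|S(T)h\|\le\tfrac12\|h\|\qquad(h\in H). \tag{7}$$

**Lemma 1 (small solutions).** *For each $T>0$ there are $\eta,C>0$ with the following property. If $\tau\le T$, $\|y_0\|\le\eta$ and $\|v\|_{L^\infty(0,\tau)}\le\eta$, then (1) with control $v$ and initial value $y_0$ has a unique solution $y\in X_\tau$. It depends continuously on $v$, and $\|y\|_{X_\tau}\le C(\|y_0\|+\|v\|_{L^\infty})$.*

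*Proof.* This is the usual contraction argument [4, 9]. Since $H^1\subset L^\infty$,

$$\|yy_x-zz_x\|_{L^1L^2}\le C\big(\|y\|_{L^2H^1}+\|z\|_{L^2H^1}\big)\|y-z\|_{L^2H^1}. \tag{8}$$

Send $y$ to the solution of (5) with $f=-yy_x$. By (R1) and (8), for small $\eta$ this is a $\frac12$-contraction of a ball of radius $C(\|y_0\|+\|v\|_{L^\infty})$ in $X_\tau$. This gives existence, the bound and continuous dependence. By (R1) and (8) again, any two solutions that agree up to some time agree slightly longer, because their $L^2H^1$ norms over a short interval are small. This gives uniqueness. ∎

**The equation for $P_My$.** Define the quadratic map $Q:L^2\to M$ by $\langle Q(f),p\rangle=\frac12\int f^2p'$ for $p\in M$. It satisfies

$$\|Q(f)-Q(\tilde f)\|\le C\big(\|f\|+\|\tilde f\|\big)\|f-\tilde f\|. \tag{9}$$

Taking $\phi=S(t)p$ in (6), we find that every solution of (1), whatever the control, satisfies

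$$S(-t)P_My(t)=P_My_0+\int_0^tS(-t')\,Q(y(t'))\,dt'. \tag{10}$$

## 3. A profile that damps $M$

Put $\gamma=\cos(L/2)$ and $Y(x)=\gamma-\cos(x-L/2)$. Then

$$Y(0)=Y(L)=0,\qquad Y+Y''=\gamma,\qquad Y'(L)=\sin(L/2),\qquad \int Y=\sigma.$$

**Lemma 2.** *$\sigma\neq0$.*

*Proof.* Let $\xi=L/2$. Since $L\in\mathcal N$, we have $\xi\ge\pi$, and $\xi^2/\pi^2$ is an integer multiple of $1/3$. Suppose $\sigma=0$. Then $\tan\xi=\xi$, so $\xi+\theta=(n+\frac12)\pi$ for some integer $n$, where $\theta=\arctan(1/\xi)\in(0,1/\xi)$. Hence

$$0<(n+\tfrac12)^2\pi^2-\xi^2=2\xi\theta+\theta^2<2+\pi^{-2}<\pi^2/4.$$

So $\xi^2/\pi^2-n^2-n$ lies in $(0,\frac14)$, which contains no multiple of $1/3$. This is a contradiction. ∎

**Lemma 3.** *Let $m_0\in M$, $\mu(t)=S(t)m_0$ and $g=\mu+3\mu_{xx}$.*

*(a) The functions $Y$ and $g_x$ solve $f_t+f_x+f_{xxx}=0$, vanish at $x=0$ and $x=L$, and belong to $H$ at every time. Also $g_{xx}(t,L)=-2\mu_{xx}(t,L)$.*

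*(b) With $Z(x)=\int_0^xY(x')\,dx'$,*
$$\int Yg_x\mu_x=-\sigma\,\mu_{xx}(t,L)^2+\frac13\,\frac{d}{dt}\int\big(\gamma x\mu^2-Z\mu g\big).$$

*Proof.* Let $p(t)=S(t)p_0$ with $p_0\in M$. Let $f$ be any smooth solution of $f_t+f_x+f_{xxx}=0$, with no boundary condition. Direct differentiation gives

$$(pf)_t+\big(pf+(pf)_{xx}-3p_xf_x\big)_x=0.$$

Multiply by a smooth weight $a(x)$ and integrate by parts. Since $p=p_x=0$ at both ends,

$$\frac d{dt}\int a\,pf=\int(a'+a''')\,pf-3\int a'p_xf_x-\big[a\,p_{xx}f\big]_{x=0}^{x=L}. \tag{11}$$

(a) Both functions solve the equation, because $Y'+Y'''=0$ and the equation has constant coefficients. The boundary values of $g_x$ and $g_{xx}$ follow from $g_x=-2\mu_x-3A\mu$ and $\mu,A\mu\in M$.

With $a=1$ and $f=Y$, identity (11) gives $\langle Ap_0,Y\rangle=0$. Since $AM=M$, we get $Y\in H$.

With $a=1$ and $f=g_x$, it shows that $\langle p,g_x\rangle$ is constant in time. With $a=x$ and $f=\mu_x$, it gives

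$$\frac d{dt}\int xp\mu_x=\int(p\mu_x-3p_x\mu_{xx})=\langle p,g_x\rangle.$$

The function $\int xp\mu_x$ is bounded in $t$, so its constant derivative is zero. Since $p_0$ is arbitrary, $g_x(t)\in H$.

(b) Take $p=\mu$ in (11), first with $(a,f)=(x,\mu)$ and then with $(a,f)=(Z,g)$. We have $Z(0)=0$, $Z(L)=\sigma$ and $g(t,L)=3\mu_{xx}(t,L)$. Therefore

$$\frac d{dt}\int x\mu^2=\int\mu g,\qquad \frac d{dt}\int Z\mu g=\gamma\int\mu g-3\int Y\mu_xg_x-3\sigma\,\mu_{xx}(t,L)^2.$$

Eliminating $\int\mu g$ gives (b). ∎

For $m\in M$, define the profile and its boundary slope by

$$\Phi(m)=\|m\|^{1/2}\,Y+\kappa\,\frac{m'+3m'''}{\|m\|^{1/2}},\qquad\Phi(0)=0,\qquad U(m)=\Phi(m)'(L). \tag{12}$$

Since $\|\mu(t)\|$ is constant, Lemma 3(a) has three consequences:

- $\Phi$ takes values in $H$.
- $\Phi(\mu(t))$ solves (5) with $f=0$ and $v(t)=U(\mu(t))$.
- The feedback (3) is $u(y)=\varepsilon U(P_My)$.

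The maps $\Phi$ and $U$ are smooth away from $0$ and positively homogeneous of degree $\frac12$. Hence

$$\|\Phi(m)-\Phi(\tilde m)\|+|U(m)-U(\tilde m)|\le C\|m-\tilde m\|^{1/2}. \tag{13}$$

To see this, scale so that $\|m-\tilde m\|=1$. If $\|m\|\le2$, all the terms are bounded. Otherwise the segment $[m,\tilde m]$ lies outside the unit ball, where the derivatives of $\Phi$ and $U$ are bounded.

In view of (10), the effect of the profile on $M$ during a time $T$ is measured by

$$F(m_0)=\int_0^TS(-t)\,Q\big(\Phi(S(t)m_0)\big)\,dt.$$

**Lemma 4.** *If $\kappa\sigma>0$ and $|\kappa|$ is small enough, then for all large integers $T$,*

$$\langle F(m_0),m_0\rangle\le-4\|m_0\|^2\qquad(m_0\in M). \tag{14}$$

*Proof.* The quadratic form $m_0\mapsto\int_0^1\mu_{xx}(t,L)^2dt$ is positive definite on $M$. Indeed, if it vanishes, then $\mu$, $\mu_x$ and $\mu_{xx}$ vanish on $[0,1]\times\{L\}$. By the equation, so do all $x$-derivatives of $\mu$, and analyticity gives $m_0=0$. Since $S(t)$ is an isometry of $M$, there is therefore $c>0$ such that

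$$\int_0^T\mu_{xx}(t,L)^2dt\ge cT\|m_0\|^2\qquad(T\in\mathbb N).$$

By homogeneity we may assume $\|m_0\|=1$. Then $\Phi(\mu)=Y+\kappa g_x$, and

$$\langle F(m_0),m_0\rangle=\int_0^T\Big(\frac12\int Y^2\mu_x+\kappa\int Yg_x\mu_x+\frac{\kappa^2}2\int g_x^2\mu_x\Big)dt.$$

The first term contributes $\langle Q(Y),A^{-1}(\mu(T)-m_0)\rangle$, which is bounded independently of $T$. The second is given by Lemma 3(b), where the time derivative also has a bounded integral. The third has a bounded integrand. So for $|\kappa|\le1$ with $\kappa\sigma>0$,

$$\langle F(m_0),m_0\rangle\le C_0-c\,\kappa\sigma\,T+C_0\kappa^2T,$$

where $C_0$ depends only on $L$. If $C_0|\kappa|<c|\sigma|$, the right side tends to $-\infty$ as $T\to\infty$. ∎

## 4. One time step of the closed loop

Fix $\kappa$ as in Lemma 4, and fix $T$ so that (7) and (14) hold. From now on, constants $C$ depend only on $L,\kappa,T$, and not on $\varepsilon$. We measure the distance to the profile by

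$$w(y)=P_Hy-\varepsilon\Phi(P_My)\in H.$$

**Proposition 5.** *There are $K\ge1$ and $C$ such that, for all small $\varepsilon>0$, the function*
$$V(y)=\|P_My\|+4K\|w(y)\|^2$$
*has the following property. Let $y$ be a solution of (1), (3) on $[0,\tau]$, with $\tau\le T$ and $V(y_0)\le\varepsilon^4$. Then $V(y(t))\le CV(y_0)$ on $[0,\tau]$. If $\tau=T$, then*
$$V(y(T))\le(1-\varepsilon^2)V(y_0).$$

*Proof.* Write $m(t)=P_My(t)$, $m_0=m(0)$, $\mu(t)=S(t)m_0$ and $w_0=w(y_0)$. Set

$$E=\big(\|w_0\|^2+\varepsilon^2\|m_0\|\big)^{1/2}.$$

Whatever the value of $K\ge1$, both $E^2$ and $\|m_0\|$ are at most $V(y_0)\le\varepsilon^4$. Since $y_0=w_0+\varepsilon\Phi(m_0)+m_0$, we get

$$E\le\varepsilon^2,\qquad\|m_0\|\le\varepsilon^2\|m_0\|^{1/2}\le\varepsilon E,\qquad\|y_0\|\le CE. \tag{15}$$

*Step 1: the size of $y$.* Suppose $\|y(\cdot)\|\le1$ on $[0,t]$. There the control is bounded by $C\varepsilon\le\eta$, so Lemma 1 applies. By (9) and (10), $\|m(\cdot)\|\le\|m_0\|+C\|y\|_{X_t}^2$ on $[0,t]$. Hence

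$$\|y\|_{X_t}\le C\Big(\|y_0\|+\varepsilon\max_{[0,t]}\|m\|^{1/2}\Big)\le CE+C\varepsilon\|y\|_{X_t}.$$

For small $\varepsilon$ this gives $\|y\|_{X_t}\le CE<1$. By continuity, $\|y(t)\|$ never reaches $1$. Using (10) once more, we obtain

$$\|y\|_{X_\tau}\le CE,\qquad\|m(t)-\mu(t)\|\le CE^2. \tag{16}$$

By (13), it follows that

$$\|\Phi(m(t))-\Phi(\mu(t))\|+|U(m(t))-U(\mu(t))|\le CE. \tag{17}$$

*Step 2: comparison with a linear solution.* Let $z(t)=S(t)w_0+\varepsilon\Phi(\mu(t))$, which lies in $H$. Then $y-z$ solves (5) with initial value $m_0$, control $\varepsilon(U(m)-U(\mu))$ and source $-yy_x$. By (8) and (15)–(17), all three have norm at most $C\varepsilon E$. So (R1) gives

$$\|y(t)-z(t)\|\le C\varepsilon E\qquad(0\le t\le\tau). \tag{18}$$

*Step 3: the component $w$.* We have
$$w(y(t))=S(t)w_0+P_H\big(y(t)-z(t)\big)+\varepsilon\big(\Phi(\mu(t))-\Phi(m(t))\big).$$
By (17) and (18),

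$$\|w(y(t))\|\le\|S(t)w_0\|+C\varepsilon E\le CE. \tag{19}$$

If $\tau=T$, then (7) gives

$$\|w(y(T))\|^2\le\tfrac12\|w_0\|^2+C\varepsilon^2E^2. \tag{20}$$

*Step 4: the component $m$.* Let $\tau=T$. Both $y(t)$ and $\varepsilon\Phi(\mu(t))$ have norm at most $CE$. By (18), they differ by at most $\|w_0\|+C\varepsilon E$. So (9) and (10) give

$$\|m(T)\|\le\|m_0+\varepsilon^2F(m_0)\|+CE\|w_0\|+C\varepsilon E^2.$$

By (14) and the bound $\|F(m_0)\|\le C\|m_0\|$, for small $\varepsilon$ we have

$$\|m_0+\varepsilon^2F(m_0)\|\le(1-8\varepsilon^2+C\varepsilon^4)^{1/2}\|m_0\|\le(1-3\varepsilon^2)\|m_0\|.$$

By Young's inequality, for small $\varepsilon$ the other two terms add up to at most $E^2+C\|w_0\|^2$. Since $E^2=\|w_0\|^2+\varepsilon^2\|m_0\|$, we conclude that

$$\|m(T)\|\le(1-2\varepsilon^2)\|m_0\|+K\|w_0\|^2 \tag{21}$$

for some $K\ge1$ depending only on $L,\kappa,T$. This fixes $K$.

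Now (16) and (19) give $V(y(t))\le\|m_0\|+CE^2\le CV(y_0)$ for any $\tau\le T$. If $\tau=T$, add $4K$ times (20) to (21). For small $\varepsilon$,

$$V(y(T))\le(1-2\varepsilon^2+C\varepsilon^4)\|m_0\|+(3K+C\varepsilon^2)\|w_0\|^2\le(1-\varepsilon^2)V(y_0).\qquad∎$$

## 5. Proof of the theorem

Lemma 2 gives $\sigma\ne0$, and (13) gives the Hölder continuity of $u$. The closed loop is autonomous, so we may take $s=0$.

**Decay.** By (13) with $\tilde m=0$, and since $\varepsilon\le1$,

$$C^{-1}V(y)^{1/2}\le\|P_Hy\|+\|P_My\|^{1/2}\le CV(y)^{1/2}.$$

Choose $r\in(0,\eta]$ so that $\|y_0\|<r$ implies $V(y_0)\le\varepsilon^4$. Let $y$ be any closed-loop solution starting from such a $y_0$. Applying Proposition 5 on successive intervals of length $T$ gives

$$V(y(t))\le C(1-\varepsilon^2)^{\lfloor t/T\rfloor}V(y_0)$$

wherever $y$ is defined. This is (4) with $\lambda=\varepsilon^2/(2T)$. In particular $V(y(t))\le C\varepsilon^4$, so for small $\varepsilon$,

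$$\|y(t)\|\le\eta,\qquad|u(y(t))|\le\eta. \tag{22}$$

**Existence on $[0,T]$.** Take any initial value of norm at most $\eta$. Let $B$ be the closed ball of radius $\eta$ in $C([0,T];\mathbb R)$. For $v\in B$, let $y^v$ be the solution given by Lemma 1, and set

$$(\Gamma v)(t)=\varepsilon U(P_My^v(t)).$$

The map $\Gamma$ is continuous by Lemma 1 and (13). It sends $B$ into $B$, because $|\Gamma v|\le C\varepsilon\le\eta$. By (10), the functions $P_My^v$ are Lipschitz in $t$, uniformly in $v\in B$. By (13), $\Gamma(B)$ is then equicontinuous, hence relatively compact. Schauder's theorem gives a fixed point $v$, and $y^v$ is a closed-loop solution on $[0,T]$.

**Continuation.** Let $y$ be a closed-loop solution with $\|y_0\|<r$, defined on a bounded interval with right endpoint $t_1$.

Suppose first that the interval is $[0,t_1)$, and put $t_0=\max(0,t_1-T)$. By (22), Lemma 1 applies on $[t_0,t_1]$ with initial value $y(t_0)$ and control $v(t)=u(y(t))$. By uniqueness, the resulting solution agrees with $y$ on $[t_0,t_1)$. So $y$ extends to $[0,t_1]$.

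A solution on $[0,t_1]$ satisfies $\|y(t_1)\|\le\eta$ by (22). The existence step then extends it to $[0,t_1+T]$, and repeating this extends it to $[0,\infty)$. Thus a global solution exists, and every maximal solution is global and satisfies (4). This proves (i) and (ii). ∎

As in [6], uniqueness for the closed loop is not asserted. The estimate holds for every solution.
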